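\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\an}{\mathfrak a}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The multilinear Hilbert--Carleson operator along curves]{The multilinear Hilbert--Carleson operator along curves\\ {\small Subcritical inputs, arbitrary degree and curvature}}
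\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $n$-linear Hilbert--Carleson operator
$$HC(\vec f\,)(x):=\sup_{\lambda,a,b}\Big|\int_{a<|t|<b}\prod_{j=1}^n f_j(x-\gamma_j(t))\,e^{2\pi i\lambda\cdot\Gamma(t)}\,\frac{dt}{t}\Big|$$
for every $n$ and for arbitrary polynomial or power curves and phases, with no curvature or non-resonance hypothesis. It dominates the $n$-linear and the simplex Hilbert transforms. For inputs on $\T^m$ with $|f_j|\le1$ we prove
$$\|HC(\vec f\,)\|_{L^p}\lesssim \log^{\kappa}\Big(4+\max_j\|\widehat{f_j}\|_{\ell^q}\Big)\qquad\text{for all } q<2,\ p<\infty,$$
uniformly in $m$ and in the coefficients of the curves. In particular, inputs with $D$ arbitrary frequencies cost only a power of $\log D$.

The value $q=2$ would be the conjectured estimate for all bounded inputs. We do not reach this endpoint.
\end{abstract}

\maketitle
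\tableofcontents

\section{Introduction}

This paper concerns singular integrals in which three difficulties occur together:
\begin{itemize}
\item an \textsf{arbitrary number} of inputs;
\item \textsf{modulation symmetries} of arbitrarily high order;
\item a \textsf{Carleson-type supremum} over phases and truncations.
\end{itemize}

Fix exponents $0<\alpha_1<\dots<\alpha_d$. For each $i$ let $[t]^{\alpha_i}$ be one of the two functions $|t|^{\alpha_i}$ and $\sgn(t)|t|^{\alpha_i}$. Given real $m\times d$ matrices $A_1,\dots,A_n$, put
$$\Gamma(t):=\big([t]^{\alpha_1},\dots,[t]^{\alpha_d}\big),\qquad \gamma_j(t):=A_j\Gamma(t).$$
Write $e(s):=e^{2\pi is}$. For bounded Borel functions $\vec f=(f_1,\dots,f_n)$ on $\T^m=\R^m/\Z^m$ or on $\R^m$, we set
\begin{equation}\label{defT}
T_{\lambda,a,b}(\vec f\,)(x):=\int_{a<|t|<b}\prod_{j=1}^nf_j(x-\gamma_j(t))\,e(\lambda\cdot\Gamma(t))\,\frac{dt}t ,
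\end{equation}
and we define the \emph{multilinear Hilbert--Carleson operator} by
\begin{equation}\label{defHC}
HC(\vec f\,):=\sup_{\lambda\in\R^d}\ \sup_{0<a<b<\infty}|T_{\lambda,a,b}(\vec f\,)|.
\end{equation}

B\'enyi, Hu and Lie \cite{BHL} bound the bilinear Hilbert--Carleson operator along three distinct powers. They arrange the remaining problems in a hierarchy governed by the degree $n$ and by the amount of resonance, with the flat operators of arbitrary degree at the top. We treat every degree and every type of resonance by a single argument. In exchange, we ask that the Fourier coefficients of the inputs be slightly better than square summable.

\subsection{Statement of the main result}

\begin{mthm}\label{main}
Let $n\ge1$, $1\le q<2$, $1\le p<\infty$ and $\kappa:=2(n+2)(d+2)$. Suppose that $f_1,\dots,f_n:\T^m\to\C$ satisfy
$$|f_j|\le1\qquad\text{and}\qquad K:=4+\max_j\|\widehat{f_j}\|_{\ell^q(\Z^m)}<\infty .$$
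Then
\begin{equation}\label{mainest}
\|HC(\vec f\,)\|_{L^p(\T^m)}\le C(\log K)^\kappa ,
\end{equation}
where $C$ depends only on $n,p,q$ and $\alpha_1,\dots,\alpha_d$. Moreover, for almost every $x$ the limit
$$T_\lambda(\vec f\,)(x):=\lim_{a\to0,\ b\to\infty}T_{\lambda,a,b}(\vec f\,)(x)$$
exists simultaneously for all $\lambda\in\R^d$.
\end{mthm}

\begin{rem}
The matrices $A_j$ are unrestricted, and neither they nor the dimension $m$ affect the constant. Thus the theorem covers:
\begin{itemize}
\item the \textsf{$n$-linear Hilbert transform} $\gamma_j(t)=a_jt$, uniformly in the slopes;
\item the \textsf{simplex Hilbert transform} $\gamma_j(t)=te_j$ on $\T^n$;
\item the versions of both with a supremum over \textsf{polynomial phases}, among them the purely resonant bilinear Hilbert--Carleson operator of \cite{BHL};
\item all \textsf{hybrid} curves, including the quadratic resonant curve $(t,-t,t^2)$.
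\end{itemize}
\end{rem}

\begin{rem}[\textsf{What is not proved}]
For $q=2$, Parseval's identity gives $K\le5$. Then \eqref{mainest} would be the conjectured estimate for arbitrary bounded inputs. Our theorem stops short of it. It also does not improve the known growth rates in the number $N$ of scales for general inputs, since there $\log K$ can be as large as $N$.
\end{rem}

The hypothesis $K<\infty$ imposes no smoothness. The number $K$ depends only on the sizes of the Fourier coefficients and not on their locations, so it is unchanged by translations, integer modulations and integer dilations. If $|f|\le1$ and $f$ has $D$ non-zero Fourier coefficients, then $\|\widehat f\|_{\ell^1}\le D^{1/2}$. This gives at once:

\begin{cor}[\textsf{Multi-frequency estimate}]\label{corD}
If each $f_j$ is a trigonometric polynomial with at most $D\ge2$ terms and $|f_j|\le1$, then $\|HC(\vec f\,)\|_{L^p}\lesssim(\log D)^\kappa$, wherever the frequencies lie.
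\end{cor}

Three further consequences are proved in Section \ref{seccor}. The first concerns the pointwise convergence of multilinear Fourier series, summed over the slabs $|a_1\xi_1+\dots+a_n\xi_n|<\lambda$.

\begin{cor}[\textsf{Multilinear Fourier inversion}]\label{corF}
Let $a_1,\dots,a_n\in\R$, and let $f_j\in L^\infty(\T)$ have $\widehat{f_j}\in\ell^q$ for some $q<2$. Then for almost every $x$,
$$\lim_{\lambda\to\infty}\ \lim_{b\to\infty}\int_{-b}^b\prod_{j=1}^nf_j(x-a_jt)\,\frac{\sin 2\pi\lambda t}{\pi t}\,dt=\prod_{j=1}^nf_j(x).$$
\end{cor}

\begin{cor}[\textsf{Euclidean inputs}]\label{corE}
Let $f_j:\R^m\to\C$ satisfy $|f_j|\le1$ and $\widehat{f_j}\in L^q(\R^m)$, where $1\le q<2$. Choose $b_0>0$ so that all coordinates of all $\gamma_j(t)$ have modulus at most $\frac18$ for $|t|\le b_0$. Then for every cube $Q$ of side $\frac14$ and every $p<\infty$,
$$\Big\|\sup_{\lambda}\sup_{0<a<b\le b_0}|T_{\lambda,a,b}(\vec f\,)|\Big\|_{L^p(Q)}\lesssim_m\log^\kappa\Big(4+\max_j\|\widehat{f_j}\|_{L^q}\Big).$$
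For almost every $x\in\R^m$, the principal value at $t=0$ exists for all $\lambda$.
\end{cor}

The last corollary lets the inputs contain many different higher order modulations, resonating with each other in an arbitrary way.

\begin{cor}[\textsf{Higher order frequencies}]\label{corP}
Let $m=1$ and $\Gamma(t)=(t,\dots,t^d)$. Suppose that $|f_j|\le1$ on $\R$, and that each $f_j$ is a linear combination of at most $D\ge2$ functions $e(P(x))$, where the $P$ are real polynomials of degree at most $s\ge1$. Then for $p<\infty$, uniformly in $\epsilon>0$,
$$\limsup_{X\to\infty}\Big(\frac1X\int_0^X\sup_\lambda\sup_{\epsilon\le a<b}|T_{\lambda,a,b}(\vec f\,)(x)|^p\,dx\Big)^{1/p}\lesssim_{n,d,s,p}(\log D)^{2(n+2)(sd+2)}.$$
\end{cor}

\subsection{Motivation and historical background}

We order the earlier results by degree, and then turn to conditions on the Fourier side.

\smallskip
\noindent\underline{\textbf{I) The case $n=1$.}} For $\gamma_1(t)=t$ and linear phases, \eqref{defHC} is the operator of Carleson \cite{Car}. Polynomial phases bring in higher order modulation symmetries and were treated by Lie \cite{Lie}.

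\smallskip
\noindent\underline{\textbf{II) The case $n=2$.}} The bilinear Hilbert transform was bounded by Lacey and Thiele \cite{LT}. Bounds for the triangular Hilbert transform, which is the simplex transform with $n=2$, appear in the recent preprint \cite{OA1}. With a supremum over phases, the curved case is in \cite{BHL} and a hybrid case is in \cite{BBLV}.

\smallskip
\noindent\underline{\textbf{III) The case $n=3$.}} Curved transforms are bounded in \cite{HL,DFR}, and a hybrid one in \cite{BBL}. The flat transform with slopes $1,2,3$ is the subject of the preprint \cite{OA2}, whose range of exponents is enlarged in \cite{Hu}. That argument rests on the inverse theorem for the Gowers $U^3$ norm.

\smallskip
\noindent\underline{\textbf{IV) The case $n\ge4$.}} For the moment curve see \cite{GLZ}. In the flat case we know of no estimate for general inputs that is uniform in the truncation. For truncations to $N$ dyadic scales, Tao \cite{Tao} improved the trivial bound $O(N)$ to $o(N)$. Zorin-Kranich \cite{ZK} extended this to the simplex transform, and Durcik, Kova\v c and Thiele \cite{DKT} obtained $O(N^{1-c})$.

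\smallskip
\noindent\underline{\textbf{V) Conditions on the Fourier side.}} The earlier result closest to ours is due to Muscalu, Tao and Thiele \cite[Theorem 13.1]{MTT}. For the flat transform it allows two general inputs, provided that the others lie in the Wiener algebra. This is the case $q=1$, with linear dependence on the norms, and for inputs with $D$ frequencies it loses a power of $D$. We constrain all the inputs, but we cover the whole range $q<2$, with logarithmic dependence.

For $n=1$, the range $q<2$ corresponds to the convergence theorems of Menshov, Paley and Zygmund (see \cite{CK}), and $q=2$ to Carleson's theorem. Main Theorem \ref{main} is a counterpart of the former in every degree. Corollary \ref{corD} is in the spirit of Bourgain's multi-frequency lemma \cite{Bou}.

\subsection{Plan of the proof; main ideas}

We describe (A) the central mechanism and (B) the layout.

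\smallskip
(A) Consider the flat case with trigonometric polynomials as inputs, and write
$$\prod_jf_j(x-a_jt)=\sum_\eta\nu(x;\eta)\,e(-\eta t).$$
This product can be built by alternating two operations.
\begin{itemize}
\item \textsf{Multiplication} by a bounded function of $x$. It is harmless for the $L^2(dx)$ average of \emph{any} norm of the sequence $\nu(x;\cdot)$.
\item A \textsf{shear} $x\mapsto x+ct$. It translates the $\xi$-th Fourier coefficient of $x\mapsto\nu(x;\cdot)$ by an amount depending on $\xi$. By Plancherel's theorem, it is harmless for a \emph{translation invariant Hilbert} norm.
\end{itemize}
Neither operation sees whether the inputs resonate. So we look for a norm on sequences that controls the singular integral, is Hilbertian, and is nearly translation invariant.

\medskip
\noindent\textbf{Main Proposition (informal).} \emph{To each set $\Sigma\subset\R^d$ of at most $M$ points one can attach a Hilbert norm on $\C^\Sigma$ such that, up to powers of $\log M$, it dominates the maximally modulated singular integral, and every translation that maps one such set into another is bounded.}
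\medskip

For $d=1$ the model is the square variation norm. It is translation invariant, and on $M$ points it is within a power of $\log M$ of a Hilbert norm. This is the mechanism of the variational Rademacher--Menshov theorem of Lewko and Lewko \cite{LL}; see also \cite{PX} for the geometry of such spaces. An iterated Rademacher--Menshov argument, for products of nested projections, also occurs in \cite[Section 3]{OA2}.

For $d\ge2$ the frequencies are not ordered and the multiplier oscillates. Here we use two devices from the theory of algorithms: the range trees of Bentley \cite{Ben}, and the randomly ordered least-element lists of Cohen \cite{Coh}.

\smallskip
(B) Section \ref{secset} gives the precise form of the Main Proposition, which is proved in Sections \ref{secbox} and \ref{sectree}. Section \ref{secfin} runs the iteration just described. Section \ref{secfull} passes to infinite spectra and to all $p<\infty$. The Appendix proves a standard oscillatory integral estimate.

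\section{Set-up: preliminaries}\label{secset}

The substitution $t=\sgn(s)|s|^{1/\alpha_1}$ multiplies $dt/t$ by a constant, so we assume from now on that $\alpha_1=1$. Then
$$\rho(\eta):=\max_i|\eta_i|^{1/\alpha_i},\qquad\eta\in\R^d,$$
is even and subadditive. Distances, diameters and closed balls $B(\eta,r)$ all refer to the metric $\rho(\eta-\eta')$. Implicit constants may depend on $n,p,q$ and the exponents $\alpha_i$.

\subsection{Discretization of the multiplier}

Put
$$\m_{a,b}(\eta):=\int_{a<|t|<b}e(-\eta\cdot\Gamma(t))\,\frac{dt}t,\qquad \m_k:=\m_{2^{-k-1},2^{-k}}\quad(k\in\Z).$$

\begin{lem}\label{osc}
If $2^{-k-1}\le a\le b\le2^{-k}$, then $\m_{a,b}(0)=0$ and
\begin{align}
|\m_{a,b}(\eta)-\m_{a,b}(\eta')|&\lesssim2^{-k}\rho(\eta-\eta'),\label{lip}\\
|\m_{a,b}(\eta)|&\lesssim2^{-|k-\log_2\rho(\eta)|/d}\qquad(\eta\ne0).\label{dec}
\end{align}
\end{lem}

The proof is in the Appendix. Summing \eqref{dec} over scales shows that $\m_{a,b}(\eta)$ converges as $a\to0$ and $b\to\infty$, and that
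\begin{equation}\label{glob}
|\m_{a,b}(\eta)|\lesssim\min\{1,(a\rho(\eta))^{-1/d}\}\qquad(0<a<b<\infty).
\end{equation}

Fix an integer $M\ge4$ and set
$$L:=\lceil10d\log_2M\rceil,\qquad\Lambda:=L^{d+2},$$
so that $2^{-L/d}\le M^{-10}$. Define the \emph{rings}
$$R(\lambda,k):=\{\eta:\ 2^{k-L}\le\rho(\eta-\lambda)\le2^{k+L}\}.$$
For fixed $\lambda$, a point lies in at most $2L+1$ rings. By \eqref{dec}, for all $\eta$ and $\lambda$,
\begin{equation}\label{tail}
\sum_{k:\ \eta\notin R(\lambda,k)}|\m_k(\eta-\lambda)|\lesssim M^{-10}.
\end{equation}

\subsection{Tests and shadows}

We measure a finitely supported function $\nu:\R^d\to\C$ by two kinds of seminorms, called \emph{tests}. Each test $\tau$ has a \emph{shadow} $S(\tau)\subset\R^d$.

\begin{itemize}
\item A \textsf{box test} is a pair $\tau=(\omega,k)$. Here $k\in\Z$, and $\omega$ is a product of $d$ bounded intervals (of any type, points allowed) with $\diam\omega\le2^{k+L+1}$. We set $S(\tau):=\omega$ and
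$$\tau(\nu):=\Big(2^{k-1}\int_{|t|\le2^{-k}}\Big|\sum_{\eta\in\omega}\nu(\eta)e(-\eta\cdot\Gamma(t))\Big|^2dt\Big)^{1/2}.$$
\item A \textsf{tree test} is a pair $\tau=(\lambda,J)$. Here $\lambda\in\R^d$, and $J$ is a non-empty finite interval of integers. We set $S(\tau):=\bigcup_{k\in J}R(\lambda,k)$ and
$$\tau(\nu):=\Big|\sum_{k\in J}\sum_\eta\nu(\eta)\m_k(\eta-\lambda)\Big|.$$
\end{itemize}

In both cases $\tau(\nu)^2$ is a non-negative Hermitian form in $\nu$. For $\zeta\in\R^d$, let $\tau-\zeta$ denote the test $(\omega-\zeta,k)$ or $(\lambda-\zeta,J)$, respectively. Then
\begin{equation}\label{cov}
\tau\big(\nu(\cdot-\zeta)\big)=(\tau-\zeta)(\nu),\qquad S(\tau-\zeta)=S(\tau)-\zeta .
\end{equation}

\begin{prop}[\textsf{A universal family of tests}]\label{univ}
Let $\Sigma\subset\R^d$ with $1\le\#\Sigma\le M$. There is a finite family of tests $\U=\U(\Sigma)$, and for each $\sigma\in\U$ an \emph{anchor} $\an(\sigma)\in\Sigma\cap S(\sigma)$, with the following properties. For $\nu$ supported in $\Sigma$ and $S\subset\R^d$, write
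$$\|\nu\|_\Sigma^2:=\sum_{\sigma\in\U}\sigma(\nu)^2,\qquad\M_S(\nu):=\max\{\sigma(\nu):\sigma\in\U,\ \an(\sigma)\in S\},$$
with $\max\emptyset=0$. Then:
\begin{enumerate}
\item[(U1)] each point of $\Sigma$ lies in the shadows of $O(\Lambda)$ members of $\U$;
\item[(U2)] $\|\nu\|_{\ell^2}\le\|\nu\|_\Sigma$;
\item[(U3)] every test $\tau$ satisfies $\tau(\nu)\lesssim\Lambda\big(\M_{S(\tau)}(\nu)+M^{-9}\|\nu\|_{\ell^2}\big)$.
\end{enumerate}
\end{prop}

By (U2), $\|\cdot\|_\Sigma$ is a Hilbert norm on $\C^\Sigma$. Since every shadow in $\U$ meets $\Sigma$, (U1) gives
\begin{equation}\label{card}
\#\U(\Sigma)\lesssim\Lambda\,\#\Sigma .
\end{equation}
We will take $\U=\U_{\rm box}\cup\U_{\rm tree}$, with the two parts built in the next two sections.

Both constructions use dyadic blocks. Number the elements of an ordered set of size $s$ as $0,\dots,s-1$. A \emph{block} is a non-empty subset consisting of all elements with numbers in an interval $[u2^v,(u+1)2^v)$, where $u,v$ are integers and $0\le v\le\log_2s$. We need two standard facts:
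\begin{itemize}
\item each element lies in at most $1+\log_2s$ blocks;
\item each set of consecutive elements is a disjoint union of at most $2(1+\log_2s)$ blocks.
\end{itemize}

\section{Treatment of the single-scale component}\label{secbox}

\subsection{Construction of $\U_{\rm box}$}

Let $\Sigma^i\subset\R$ be the set of $i$-th coordinates of the points of $\Sigma$. A \emph{cell} is a non-empty set of the form
$$c=\Sigma\cap(B_1\times\dots\times B_d),\qquad B_i\text{ a block of }\Sigma^i .$$
Each point of $\Sigma$ lies in $O(L^d)$ cells, and every singleton in $\Sigma$ is a cell. For every box $\omega$, the set $\omega\cap\Sigma$ is a disjoint union of $O(L^d)$ cells.

Let $\omega_c$ be the smallest closed box containing $c$. Then $\omega_c\cap\Sigma=c$ and $\diam\omega_c=\diam c$. If $\#c\ge2$, let $k_c$ be the least integer with $\diam c\le2^{k_c+L+1}$. If $\#c=1$, put $k_c:=0$. Define
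$$\U_{\rm box}:=\{(\omega_c,k):\ c\text{ a cell},\ k_c\le k\le k_c+2L\},$$
and anchor $(\omega_c,k)$ at any point of $c$.

Each point of $\Sigma$ lies in $O(L^{d+1})$ of these shadows, which is (U1) for $\U_{\rm box}$. If $c=\{\eta\}$, then $(\omega_c,k)(\nu)=|\nu(\eta)|$ for every $k\in\Z$. This gives (U2).

\subsection{The single-scale estimates}

\begin{lem}\label{boxlem}
For every box test $\tau=(\omega,k)$ and every $\nu$ supported in $\Sigma$,
$$\tau(\nu)\lesssim L^d\M_\omega(\nu)+M^{-10}\|\nu\|_{\ell^1}.$$
\end{lem}

\begin{proof}
Split $\omega\cap\Sigma$ into $O(L^d)$ disjoint cells $c$. Then $\tau(\nu)\le\sum_c(\omega_c,k)(\nu)$, and the anchors attached to these cells lie in $\omega$. If $\#c\ge2$, the bound on $\diam\omega$ forces $k\ge k_c$. So if $\#c=1$ or $k\le k_c+2L$, the term belonging to $c$ is at most $\M_\omega(\nu)$.

In the remaining case, consider any $k'\ge k_c+2L$. For $\eta,\eta'\in c$ and $|t|\le2^{-k'}$ we have $|t|\rho(\eta-\eta')\le2^{1-L}$, and hence $|(\eta-\eta')\cdot\Gamma(t)|\lesssim2^{-L}$. Therefore
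$$(\omega_c,k')(\nu)=\Big|\sum_{\eta\in c}\nu(\eta)\Big|+O\Big(2^{-L}\sum_{\eta\in c}|\nu(\eta)|\Big).$$
Using this with $k'=k$ and with $k'=k_c+2L$, we get
$$(\omega_c,k)(\nu)\le\M_\omega(\nu)+O\Big(2^{-L}\sum_{\eta\in c}|\nu(\eta)|\Big).$$
Summing over $c$ finishes the proof.
\end{proof}

Since $\|\nu\|_{\ell^1}\le M\|\nu\|_{\ell^2}$, this proves (U3) for box tests.

\begin{lem}\label{single}
If $2^{-k-1}\le a\le b\le2^{-k}$, $\lambda\in\R^d$, and $\nu$ is supported in $\Sigma$, then
$$\Big|\sum_\eta\nu(\eta)\m_{a,b}(\eta-\lambda)\Big|\lesssim L^d\M_{R(\lambda,k)}(\nu)+M^{-10}\|\nu\|_{\ell^1}.$$
\end{lem}

\begin{proof}
By \eqref{dec}, the points outside $R(\lambda,k)$ contribute $O(M^{-10}\|\nu\|_{\ell^1})$. Classify the points of the ring by the first index $i$ with $|\eta_i-\lambda_i|\ge2^{(k-L)\alpha_i}$, and by the sign of $\eta_i-\lambda_i$. This partitions the ring into $2d$ boxes $\omega$, each of diameter at most $2^{k+L+1}$. For each of them, the Cauchy--Schwarz inequality gives
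$$\Big|\sum_{\eta\in\omega}\nu(\eta)\m_{a,b}(\eta-\lambda)\Big|\le2^{k+1}\int_{|t|\le2^{-k}}\Big|\sum_{\eta\in\omega}\nu(\eta)e(-\eta\cdot\Gamma(t))\Big|dt\le4\,(\omega,k)(\nu).$$
Now apply Lemma \ref{boxlem}.
\end{proof}

\section{Treatment of the multi-scale component}\label{sectree}

A tree test can contain arbitrarily many scales, and its center $\lambda$ is arbitrary. We show that, at all but $O(L^2)$ scales, the test is negligible or $\lambda$ can be replaced by one of at most $L$ points of $\Sigma$.

\subsection{Selection of the centers}

Given a linear order on $\Sigma$, a point $\eta\in\Sigma$ and $r\ge0$, let the \emph{leader} $\ell(\eta,r)$ be the least element of $\Sigma\cap B(\eta,r)$. It is monotone in $r$, so each of its values is taken on an interval of radii. The following lemma is the least-element argument of \cite{Coh}.

\begin{lem}\label{order}
There is a linear order on $\Sigma$ such that, for every $\eta\in\Sigma$, the function $r\mapsto\ell(\eta,r)$ takes at most $L$ values.
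\end{lem}

\begin{proof}
Choose the order uniformly at random. For fixed $\eta$, list $\Sigma$ as $\eta_1,\eta_2,\dots$ by non-decreasing distance from $\eta$. Call $i$ a \emph{record} if $\eta_i$ is the least of $\eta_1,\dots,\eta_i$. Every set $\Sigma\cap B(\eta,r)$ is an initial segment of the list. So the number of leaders is at most the number $X_\eta$ of records.

The events ``$i$ is a record'' are independent and have probabilities $1/i$. Hence
$$\mathbb E\,2^{X_\eta}=\prod_{i\le\#\Sigma}\Big(1+\frac1i\Big)\le M+1 .$$
Some order therefore satisfies $\sum_{\eta\in\Sigma}2^{X_\eta}\le M(M+1)\le2^L$.
\end{proof}

We fix such an order.

\subsection{Construction of $\U_{\rm tree}$}

For $z\in\Sigma$, let $\K_z$ be the set of integers $k$ such that
\begin{equation}\label{adm}
\ell(z,2^{k+L+1})=z\qquad\text{and}\qquad R(z,k)\cap\Sigma\ne\emptyset .
\end{equation}
The first condition passes from $k$ to all smaller integers. The second gives $\#\K_z\le(2L+1)M$. For a block $B$ of $\K_z$, let $J_B$ be the integer interval $[\min B,\max B]$. Define
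$$\U_{\rm tree}:=\{(z,J_B):\ z\in\Sigma,\ B\text{ a block of }\K_z\},$$
and anchor $(z,J_B)$ at any point of $R(z,\min B)\cap\Sigma$.

We check (U1). Suppose that $\eta\in\Sigma$ lies in the shadow of $(z,J_B)$, say $\eta\in R(z,k)$ with $k\in J_B$. Then $k$ satisfies both conditions in \eqref{adm}, so $k\in B$. Furthermore,
$$z\in B(\eta,2^{k+L})\subset B(z,2^{k+L+1}),$$
and so $z=\ell(\eta,2^{k+L})$. By Lemma \ref{order}, a given $\eta$ allows at most $L$ choices of $z$. There are then at most $2L+1$ choices of $k$, and $O(L)$ choices of $B$. The total is $O(L^3)=O(\Lambda)$, and (U1) follows.

\subsection{Proof of (U3) for tree tests}

Fix $\tau=(\lambda,J)$ and $\nu$ supported in $\Sigma$. We call a quantity \emph{negligible} if it is $O(M^{-10}\|\nu\|_{\ell^1})$. Let $\eta_0$ be a point of $\Sigma$ nearest to $\lambda$, and put $r_0:=\rho(\eta_0-\lambda)$. A scale $k\in J$ is called
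\begin{itemize}
\item \textsf{void} if $2^{k+2L}<r_0$;
\item \textsf{regular} if it is not an endpoint of $J$, $r_0\le2^{k-2L}$, and
$$\ell(\eta_0,2^{k-2L})=\ell(\eta_0,2^{k+2L});$$
\item \textsf{transitional} otherwise.
\end{itemize}

\smallskip
\noindent\underline{\textsf{Case I: void scales.}} Every $\eta\in\Sigma$ has $\rho(\eta-\lambda)\ge r_0$. So $R(\lambda,k)$ misses $\Sigma$ when $k$ is void. By \eqref{tail}, the total contribution of the void scales is negligible.

\smallskip
\noindent\underline{\textsf{Case II: transitional scales.}} There are at most two endpoints, and at most $4L$ integers with $2^{k-2L}<r_0\le2^{k+2L}$. The sequence $j\mapsto\ell(\eta_0,2^j)$ changes its value fewer than $L$ times, and each change affects the last regularity condition for $4L$ values of $k$. Hence there are $O(L^2)$ transitional scales. By Lemma \ref{single}, they contribute
$$O\big(L^{d+2}\M_{S(\tau)}(\nu)+L^2M^{-10}\|\nu\|_{\ell^1}\big).$$

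\smallskip
\noindent\underline{\textsf{Case III: regular scales.}} For $z\in\Sigma$, let $J(z)$ be the set of regular scales for which the two leaders equal $z$. This is an interval of integers, and it is non-empty for at most $L$ points $z$. Fix one of them. For $k\in J(z)$,
\begin{equation}\label{close}
\rho(z-\eta_0)\le2^{k-2L},\qquad\rho(z-\lambda)\le2^{k-2L+1}.
\end{equation}

\textsf{Step 1: moving the center.} By \eqref{lip}, and by \eqref{close} with $k=\min J(z)$,
$$\sum_{k\in J(z)}|\m_k(\eta-\lambda)-\m_k(\eta-z)|\lesssim\rho(z-\lambda)\sum_{k\in J(z)}2^{-k}\lesssim2^{-2L}.$$
So on $J(z)$ we may replace $\lambda$ by $z$, with a negligible error.

\textsf{Step 2: splitting into blocks.} For $k\in J(z)$, \eqref{close} gives
$$B(z,2^{k+L+1})\subset B(\eta_0,2^{k+2L}).$$
Since $z$ is the least point of $\Sigma$ in the larger ball, the first condition in \eqref{adm} holds. Consequently $R(z,k)$ misses $\Sigma$ for every $k\in J(z)\setminus\K_z$.

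The set $J(z)\cap\K_z$ consists of consecutive elements of $\K_z$, so it is a disjoint union of $O(L)$ blocks $B$. The intervals $J_B$ are disjoint and contained in $J(z)$. The scales of $J(z)$ that they do not cover lie outside $\K_z$, so by \eqref{tail} their total contribution is negligible. Up to a negligible error, the contribution of $J(z)$ is thus at most $\sum_B(z,J_B)(\nu)$.

\textsf{Step 3: locating the anchors.} Let $\an$ be the anchor of one of these tests, and let $k=\min B$. Since $\an\in R(z,k)$, \eqref{close} gives
$$2^{k-1-L}\le\rho(\an-\lambda)\le2^{k+1+L}.$$
As $k$ is not an endpoint of $J$, the scales $k-1,k,k+1$ all belong to $J$. Hence $\an\in S(\tau)$, and $(z,J_B)(\nu)\le\M_{S(\tau)}(\nu)$.

Summing over $B$ and $z$, the regular scales contribute
$$O\big(L^2\M_{S(\tau)}(\nu)+LM^{-10}\|\nu\|_{\ell^1}\big).$$

The three cases together give (U3). This completes the proof of Proposition \ref{univ}. \qed

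\section{Treatment of the inputs with finite spectrum}\label{secfin}

\subsection{Translations and maximal modulations}

\begin{lem}\label{trans}
Let $\Sigma,\Sigma'\subset\R^d$ be non-empty sets of at most $M$ points, and let $\nu$ be supported in $\Sigma$.
\begin{enumerate}
\item[(i)] If $\Sigma+\zeta\subset\Sigma'$, then $\|\nu(\cdot-\zeta)\|_{\Sigma'}\lesssim\Lambda^{3/2}\|\nu\|_\Sigma$.
\item[(ii)] For all $\lambda$ and all $0<a<b$, we have $\big|\sum_\eta\nu(\eta)\m_{a,b}(\eta-\lambda)\big|\lesssim\Lambda\|\nu\|_\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Use \eqref{cov}, and apply (U3) for $\Sigma$ to each test $\tau-\zeta$ with $\tau\in\U(\Sigma')$. Bounding each maximum by a sum, we obtain
\begin{align*}
\|\nu(\cdot-\zeta)\|_{\Sigma'}^2\lesssim{}&\Lambda^2\sum_{\sigma\in\U(\Sigma)}\sigma(\nu)^2\,\#\{\tau\in\U(\Sigma'):\an(\sigma)+\zeta\in S(\tau)\}\\
&+\Lambda^2M^{-18}\,\#\U(\Sigma')\,\|\nu\|_{\ell^2}^2 .
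\end{align*}
The point $\an(\sigma)+\zeta$ belongs to $\Sigma'$, so (U1) for $\Sigma'$ bounds the count in the first line by $O(\Lambda)$. The second line is $O(\Lambda^3\|\nu\|_\Sigma^2)$, by \eqref{card} and (U2).

(ii) The interval $(a,b)$ splits into consecutive whole dyadic intervals and at most two partial ones. The whole intervals form a tree test, to which (U3) applies. Lemma \ref{single} handles the partial ones. Finally, $\M_S(\nu)\le\|\nu\|_\Sigma$ for every $S$, and (U2) absorbs the errors.
\end{proof}

\subsection{Alternating shears and multiplications}

From now on, a \emph{vector polynomial} is a trigonometric polynomial on $\T^m$ with values in some finite dimensional Hilbert space. Its pointwise norm is written $|\cdot|$. The weight $g$ in the next statement will give us the higher moments.

\begin{prop}\label{finite}
Let $E_0,F_1,\dots,F_n\subset\Z^m$ be finite and non-empty. Put $E_j:=E_{j-1}+F_j$, and let $D\ge4$ be an integer with $\#E_n\le D$. Let $h_j$ be scalar trigonometric polynomials with spectrum in $F_j$, and suppose that
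\begin{equation}\label{gate}
\|h_ju\|_2\le c_j\|u\|_2\qquad\text{whenever $u$ has spectrum in }E_{j-1}.
\end{equation}
Then for each vector polynomial $g$ with spectrum in $E_0$, there is a vector polynomial $G$ with spectrum in $E_n$ such that
$$|g|\,HC(\vec h\,)\le|G|\ \text{ pointwise},\qquad\|G\|_2\lesssim(\log D)^\kappa\,c_1\cdots c_n\,\|g\|_2 .$$
\end{prop}

\begin{proof}
\textsf{Step 1: the recursion.} Set $A_0=A_{n+1}:=0$, so that $\gamma_0=\gamma_{n+1}=0$. Also set $h_{n+1}:=1$, $c_{n+1}:=1$ and $E_{n+1}:=E_n$. Define
$$u_0(x,t):=g(x),\qquad u_j(x,t):=h_j(x)\,u_{j-1}\big(x+\gamma_j(t)-\gamma_{j-1}(t),\,t\big).$$
By induction, $u_j(x,t)=g(x+\gamma_j(t))\prod_{i\le j}h_i(x+\gamma_j(t)-\gamma_i(t))$. In particular,
\begin{equation}\label{last}
u_{n+1}(x,t)=g(x)\prod_{i=1}^nh_i(x-\gamma_i(t)).
\end{equation}

Put $\zeta_j(\xi):=(A_{j-1}-A_j)^{\mathsf T}\xi$, and let
$$\Sigma_0:=\{0\},\qquad\Sigma_j:=\Sigma_{j-1}+\zeta_j(E_{j-1})\qquad(1\le j\le n+1).$$
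The sizes $\#E_j$ are non-decreasing, so $\#\Sigma_j\le D^j$. We use the preceding sections with $M:=D^{n+1}$, for which $L\lesssim\log D$.

We have
\begin{equation}\label{rep}
u_j(x,t)=\sum_{\eta\in\Sigma_j}\nu_j(x;\eta)\,e(-\eta\cdot\Gamma(t)),
\end{equation}
where $\nu_0(x;0):=g(x)$ and
\begin{equation}\label{rec}
\nu_j(x;\eta):=h_j(x)\sum_{\xi\in E_{j-1}}\widehat{\nu}_{j-1}\big(\xi;\eta-\zeta_j(\xi)\big)\,e(\xi\cdot x).
\end{equation}
Here the hat denotes Fourier coefficients in $x$. Note that $\nu_j$ has $x$-spectrum in $E_j$.

\textsf{Step 2: the norms.} Fix an orthonormal basis of the target space of $g$. For a vector-valued sequence $\nu$ on $\Sigma_j$ with coordinates $\nu^{(l)}$, put
$$\|\nu\|_j^2:=\sum_l\|\nu^{(l)}\|_{\Sigma_j}^2,\qquad\text{and set}\qquad N_j^2:=\int_{\T^m}\|\nu_j(x;\cdot)\|_j^2\,dx .$$
Each $\|\cdot\|_j$ is a Hilbert norm. So Plancherel's theorem and \eqref{gate} both hold for functions with values in this norm. Since $\Sigma_{j-1}+\zeta_j(\xi)\subset\Sigma_j$ for every $\xi\in E_{j-1}$, formula \eqref{rec} and Lemma \ref{trans}(i) give
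\begin{align*}
N_j^2&\le c_j^2\sum_{\xi\in E_{j-1}}\big\|\widehat\nu_{j-1}(\xi;\cdot-\zeta_j(\xi))\big\|_j^2\\
&\lesssim c_j^2\Lambda^3\sum_{\xi\in E_{j-1}}\|\widehat\nu_{j-1}(\xi;\cdot)\|_{j-1}^2=c_j^2\Lambda^3N_{j-1}^2 .
\end{align*}
Every test of a unit point mass is $O(1)$, by \eqref{glob}. So \eqref{card} gives $N_0^2\lesssim\Lambda\|g\|_2^2$. Altogether,
$$N_{n+1}\lesssim\Lambda^{(3n+4)/2}\,c_1\cdots c_n\,\|g\|_2 .$$

\textsf{Step 3: conclusion.} By \eqref{last} and \eqref{rep}, each coordinate satisfies
$$g^{(l)}(x)\,T_{\lambda,a,b}(\vec h\,)(x)=\sum_\eta\nu^{(l)}_{n+1}(x;\eta)\,\m_{a,b}(\eta-\lambda).$$
Apply Lemma \ref{trans}(ii), take the supremum in $\lambda,a,b$, and sum the squares over $l$. This gives
$$|g(x)|\,HC(\vec h\,)(x)\le C\Lambda\,\|\nu_{n+1}(x;\cdot)\|_{n+1}.$$
Take $G(x):=C\Lambda\,\nu_{n+1}(x;\cdot)$, regarded as a vector polynomial for the Hilbert norm $\|\cdot\|_{n+1}$. Its $L^2$ norm obeys the claimed bound, because $\Lambda^{3(n+2)/2}\lesssim(\log D)^\kappa$.
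\end{proof}

\section{The full subcritical range}\label{secfull}

\subsection{An adapted decomposition of the inputs}

Truncating a Fourier series may destroy its boundedness. However, \eqref{gate} only requires a bound on polynomials with few terms. This survives if each input is truncated far beyond the previous ones.

Let $|f|\le1$ and $\|\widehat f\|_{\ell^q}\le K$. Put $\theta:=\frac1q-\frac12>0$ and $\beta:=\lceil3/\theta\rceil$. Arrange the Fourier series of $f$ by non-increasing size of the coefficients, and let $f^{[N]}$ be the sum of the first $N$ terms. Each remaining coefficient has modulus at most $KN^{-1/q}$, so
$$\|f-f^{[N]}\|_2^2\le(KN^{-1/q})^{2-q}K^q=K^2N^{-2\theta}.$$
For an integer $D\ge K$ and $i\ge0$, put $N(i):=D^{\beta2^i}$. Then
$$\|f-f^{[N(i)]}\|_2\le D^{1-3\cdot2^i}\le D^{-2^{i+1}}.$$
Define
$$f^{D,0}:=f^{[N(0)]},\qquad f^{D,i}:=f^{[N(i)]}-f^{[N(i-1)]}\quad(i\ge1).$$
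Thus $f=\sum_if^{D,i}$ in $L^2$, and $f^{D,i}$ has at most $D^{\beta2^i}$ terms. For $i\ge1$, orthogonality gives $\|f^{D,i}\|_2\le D^{-2^i}$.

A trigonometric polynomial $u$ with at most $D$ terms satisfies $\|u\|_\infty\le D^{1/2}\|u\|_2$. Since $D\ge4$, every such $u$ obeys
\begin{equation}\label{ci}
\|f^{D,i}u\|_2\le c(i)\|u\|_2,\qquad c(i):=8\cdot4^{-2^i}.
\end{equation}
For $i\ge1$ this follows from the $L^2$ bound on $f^{D,i}$. For $i=0$, write $f^{D,0}=f-(f-f^{[N(0)]})$ and use $|f|\le1$.

Now let $\vec f$ be as in Main Theorem \ref{main}, and fix an integer $D\ge K$. For a multi-index $\bi=(i_1,\dots,i_n)$ of non-negative integers, define recursively
$$D_0:=D,\qquad h_{j,\bi}:=f_j^{D_{j-1},\,i_j},\qquad D_j:=D_{j-1}^{\,1+\beta2^{i_j}} .$$
Note that $h_{j,\bi}$ and $D_j$ depend only on $i_1,\dots,i_j$. Set
$$c(\bi):=\prod_jc(i_j),\qquad w(\bi):=\prod_j(1+\beta2^{i_j}).$$
Then $D_n=D^{w(\bi)}$, and
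\begin{equation}\label{sum}
\sum_\bi c(\bi)\,w(\bi)^s<\infty\qquad\text{for every }s\ge0 .
\end{equation}

\begin{lem}\label{expand}
For almost every $x$, and for all $\lambda,a,b$,
$$T_{\lambda,a,b}(\vec f\,)(x)=\sum_\bi T_{\lambda,a,b}(\vec h_\bi)(x).$$
\end{lem}

\begin{proof}
Fix $t\in\R$. The polynomial $\prod_{l\le j}h_{l,\bi}(\cdot-\gamma_l(t))$ has at most $D_j$ terms. By \eqref{ci}, which is translation invariant, its $L^2$ norm is at most $\prod_{l\le j}c(i_l)$. Expand $f_1,\dots,f_n$ one after the other, using that multiplication by a bounded function is continuous on $L^2$. This yields
\begin{equation}\label{prod}
\prod_jf_j(\cdot-\gamma_j(t))=\sum_\bi\prod_jh_{j,\bi}(\cdot-\gamma_j(t))\qquad\text{in }L^2(\T^m),
\end{equation}
where the $\bi$-th term has norm at most $c(\bi)$, uniformly in $t$. By \eqref{sum} and Fubini's theorem, for almost every $x$ the series converges absolutely in $L^1_{\rm loc}(dt)$ to the left side. Integrating against the kernel in \eqref{defT} proves the lemma.
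\end{proof}

\subsection{Proof of Main Theorem \ref{main}}

Let $g$ be a vector polynomial with at most $D$ terms, where $D\ge K$. Apply Proposition \ref{finite} to $g$ and $\vec h_\bi$. The sets there can be chosen with $\#E_j\le D_j$, so \eqref{ci} gives \eqref{gate} with $c_j=c(i_j)$. We obtain vector polynomials $G_\bi$ with at most $D^{w(\bi)}$ terms such that
\begin{equation}\label{Gi}
|g|\,HC(\vec h_\bi)\le|G_\bi|,\qquad\|G_\bi\|_2\lesssim c(\bi)\,\big(w(\bi)\log D\big)^\kappa\|g\|_2 .
\end{equation}
By Lemma \ref{expand}, $|g|\,HC(\vec f\,)\le\sum_\bi|G_\bi|$ almost everywhere.

We claim that for every integer $r\ge0$, and for all such $g$ and $D$,
\begin{equation}\label{mom}
\big\||g|\,HC(\vec f\,)^r\big\|_2\lesssim_r(\log D)^{r\kappa}\|g\|_2 .
\end{equation}
The case $r=0$ is trivial. Assume \eqref{mom} for $r-1$, and apply it to each $G_\bi$ with $D^{w(\bi)}$ in place of $D$. By \eqref{Gi},
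\begin{align*}
\big\||g|\,HC(\vec f\,)^r\big\|_2&\le\sum_\bi\big\||G_\bi|\,HC(\vec f\,)^{r-1}\big\|_2\\
&\lesssim_r(\log D)^{r\kappa}\|g\|_2\sum_\bi c(\bi)w(\bi)^{r\kappa}.
\end{align*}
The last sum is finite by \eqref{sum}, which proves the claim. Taking $g=1$, $D=\lceil K\rceil$ and $2r\ge p$ gives \eqref{mainest}.

With $g=1$, \eqref{Gi} also shows that
\begin{equation}\label{maj}
\sum_\bi HC(\vec h_\bi)(x)<\infty\qquad\text{for almost every }x .
\end{equation}
Each $T_{\lambda,a,b}(\vec h_\bi)(x)$ is a finite linear combination of values $\m_{a,b}(\eta-\lambda)$. So it converges as $a\to0$ and $b\to\infty$, for every $\lambda$. By Lemma \ref{expand}, \eqref{maj} and dominated convergence in $\bi$, for almost every $x$ and all $\lambda$ the limit $T_\lambda(\vec f\,)(x)$ exists, and
\begin{equation}\label{limit}
T_\lambda(\vec f\,)(x)=\sum_\bi T_\lambda(\vec h_\bi)(x).
\end{equation}
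This completes the proof. \qed

\subsection{Proofs of the corollaries}\label{seccor}

\begin{proof}[Proof of Corollary \ref{corF}]
Normalize so that $|f_j|\le1$, and take $\Gamma(t)=t$. The inner limit in the statement equals
$$S_\lambda(\vec f\,):=\frac1{2\pi i}\big(T_\lambda(\vec f\,)-T_{-\lambda}(\vec f\,)\big).$$
For each $\bi$ we have $|S_\lambda(\vec h_\bi)|\le HC(\vec h_\bi)$, and $S_\lambda(\vec h_\bi)=\prod_jh_{j,\bi}$ once $\lambda$ is large. By \eqref{maj}, \eqref{limit} and dominated convergence,
$$S_\lambda(\vec f\,)\longrightarrow\sum_\bi\prod_jh_{j,\bi}\qquad\text{almost everywhere}.$$
This sum equals $\prod_jf_j$, by \eqref{prod} with $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
By translation we may assume that $Q$ is centered at $0$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-\frac14,\frac14]^m$ and is supported in $(-\frac12,\frac12)^m$. For $x\in Q$ and $b\le b_0$, the integral \eqref{defT} is unchanged if each $f_j$ is replaced by the periodization of $\chi f_j$. By H\"older's inequality, the Fourier coefficients of this periodization satisfy
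$$\sum_{\xi\in\Z^m}|\widehat\chi*\widehat{f_j}(\xi)|^q\le\|\widehat\chi\|_1^{q-1}\int\sum_{\xi\in\Z^m}|\widehat\chi(\xi-y)|\,|\widehat{f_j}(y)|^q\,dy\lesssim_m\|\widehat{f_j}\|_{L^q}^q .$$
Both assertions now follow from Main Theorem \ref{main}, after covering $\R^m$ by countably many cubes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
Absorb the constant terms of the phases into the coefficients. The phases, together with the polynomial $x$, generate a free abelian group. Let $\mathbf P=(P_1,\dots,P_v)$ be a basis of it. Then $f_j=F_j\circ\mathbf P$, where $F_j$ is a trigonometric polynomial on $\T^v$ with at most $D$ terms.

Every non-trivial integer combination of the $P_i$ is non-constant. By Weyl's criterion, $\mathbf P(x)$ is therefore equidistributed in $\T^v$ as $x\to\infty$. In particular $|F_j|\le1$.

With $\widetilde\Gamma(t):=(t,\dots,t^{sd})$ we can write
$$\mathbf P(x-\gamma_j(t))=\mathbf P(x)-\widetilde A_j(x)\widetilde\Gamma(t),$$
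where the matrices $\widetilde A_j(x)$ are polynomial in $x$. For fixed $x$, let $\Psi_x$ be the maximal function \eqref{defHC} on $\T^v$ formed with $\vec F$, $\widetilde\Gamma$ and $\widetilde A_j(x)$, with the truncations restricted to $a\ge\epsilon$. The supremum in the corollary is at most $\Psi_x(\mathbf P(x))^p$. Since Corollary \ref{corD} is uniform in the dimension and in the matrices,
\begin{equation}\label{frozen}
\|\Psi_x\|_{L^p(\T^v)}\lesssim(\log D)^{2(n+2)(sd+2)}\qquad\text{for every }x .
\end{equation}

We claim that $\Psi_x$ converges uniformly to a continuous function $\Psi$ as $x\to\infty$. Expanding the $F_j$ gives
$$\Psi_x(y)=\sup_{\lambda}\sup_{\epsilon\le a<b}\Big|\sum_\iota\phi_\iota(y)\,\m_{a,b}(\eta_\iota(x)-\lambda)\Big|.$$
Here the sum is finite, the $\phi_\iota$ are multiples of characters, the $\eta_\iota$ are polynomials in $x$, and $\m_{a,b}$ is formed with $\widetilde\Gamma$.

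Group the indices $\iota$ according to the non-constant part of $\eta_\iota$. If the sum is restricted to one group, the supremum does not depend on $x$, because the common part of the $\eta_\iota$ is absorbed by $\lambda$. By \eqref{glob}, this supremum is continuous in $y$. Let $\Psi$ be the maximum of these finitely many functions.

If there is only one group, then $\Psi_x=\Psi$. Otherwise, the least distance $\Delta(x)$ between frequencies in different groups tends to infinity. Each $\lambda$ is within $\Delta(x)/3$ of at most one group. By \eqref{glob} and $a\ge\epsilon$, a group at a greater distance from $\lambda$ contributes $o(1)$, uniformly in $\lambda,y,a,b$. This gives both $\Psi_x\le\Psi+o(1)$ and $\Psi\le\Psi_x+o(1)$, which proves the claim.

By equidistribution, $\frac1X\int_0^X\Psi_x(\mathbf P(x))^p\,dx\to\|\Psi\|_p^p$. Letting $x\to\infty$ in \eqref{frozen} bounds $\|\Psi\|_p$ as required.
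\end{proof}

\section{Appendix: Treatment of the oscillatory integral}

We prove Lemma \ref{osc}. Estimates of this kind go back to Stein and Wainger \cite{SW}.

The kernel $1/t$ is odd, so $\m_{a,b}(0)=0$. Also $|\m_{a,b}|\le2$, which proves \eqref{lip} when $2^{-k}\rho(\eta-\eta')\ge1$. In the opposite case, since all $\alpha_i\ge1$,
$$|(\eta-\eta')\cdot\Gamma(t)|\le\sum_i\big(|t|\rho(\eta-\eta')\big)^{\alpha_i}\le d\,2^{-k}\rho(\eta-\eta')\qquad(|t|\le2^{-k}),$$
and \eqref{lip} follows again. Taking $\eta'=0$ gives \eqref{dec} when $2^{-k}\rho(\eta)\le1$.

Suppose now that $2^{-k}\rho(\eta)\ge1$. Rescale, and treat the two signs of $t$ separately. We must then estimate $\int_Ie(\varphi(t))\,dt/t$, where $I\subset[\frac12,1]$ is an interval and
$$\varphi(t)=\sum_ic_it^{\alpha_i},\qquad|c|:=\max_i|c_i|\ge2^{-k}\rho(\eta)\ge1 .$$
The matrix $\big(\alpha_i(\alpha_i-1)\cdots(\alpha_i-l+1)\big)_{1\le l,i\le d}$ is row equivalent to $(\alpha_i^l)_{l,i}$, and so it is invertible. Hence on $[\frac12,1]$,
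$$\max_{1\le l\le d}|\varphi^{(l)}(t)|\gtrsim|c|,\qquad\max_{1\le l\le d+1}|\varphi^{(l)}(t)|\lesssim|c| .$$
We can therefore split $I$ into $O(1)$ intervals, on each of which $|\varphi^{(l)}|\gtrsim|c|$ for one fixed $l\le d$. If $l=1$, integration by parts bounds the integral by $O(|c|^{-1})$. If $l\ge2$, van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} bounds it by $O(|c|^{-1/l})$. Both bounds are $O((2^{-k}\rho(\eta))^{-1/d})$, which is \eqref{dec}. \qed

\end{document}
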